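\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Height and total mass of a large population with general
competition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Take a branching population, with integer or continuous size, and let its
members compete. Each additional ancestor makes the genealogical forest
larger. Yet if the competition is severe enough, the height of the forest,
and even its total length, stays bounded however many ancestors there are.

Ba and Pardoux \cite{BP1} located the threshold for polynomial competition.
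Le and Pardoux \cite{LP} then obtained integral tests for a general
interaction, together with exponential moments in the bounded case. We give
a short proof of all five main theorems of \cite{LP}, using only It\^o's
formula and four explicit test functions.

Both models are built from a continuous function $f:\R_+\to\R$ with
$f(0)=0$. In the discrete one, $X^m$ is the birth and death process started
from $m$ and absorbed at $0$, whose birth and death rates in state $n\ge1$ are
\[
b_n=\lambda n+F^+(n),\qquad d_n=\mu n+F^-(n),\qquad
F^\pm(n)=\sum_{j=1}^n\big(f(j)-f(j-1)\big)^\pm,
\]
where $\lambda,\mu>0$. Its drift is $b_n-d_n=(\lambda-\mu)n+f(n)$. In the
continuous one, $Z^x$ is the diffusion, absorbed at $0$, which satisfies
\[
Z^x_t=x+\int_0^tf(Z^x_s)\,ds+2\int_0^t\sqrt{Z^x_s}\,dW_s
\]
for some standard Brownian motion $W$. The heights of the two forests are
the extinction times $H^m$ of $X^m$ and $T^x$ of $Z^x$. For $p\in\{0,1\}$ put
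\[
I^m_p=\int_0^{H^m}(X^m_t)^p\,dt,\qquad J^x_p=\int_0^{T^x}(Z^x_t)^p\,dt .
\]
Thus $I^m_0=H^m$ and $J^x_0=T^x$, while $I^m_1=L^m$ is the length of the
discrete forest and $J^x_1=S^x$ is the total mass of the continuous one. We
treat both values of $p$ at once, under the following condition.

\medskip\noindent
\textbf{Hypothesis (A$_p$):} $f(x)=x^pg(x)$, where $g$ is continuous on
$\R_+$ and $x\mapsto\theta x-g(x)$ is nondecreasing for some $\theta\ge0$.
\medskip

Condition (A$_0$) is Hypothesis (H1) of \cite{LP}. For the length and the
total mass, \cite{LP} assumes that $f(x)/x$ satisfies (H1). This is (A$_1$)
with the extra requirement $g(0)=0$, which we do not need.

Under (A$_0$) the processes are defined jointly for all initial values, and
are nondecreasing functions of the initial value \cite{BP2,DL}. Under
(A$_1$) each function $f(\cdot\wedge n)$ satisfies (A$_0$), so the same
construction works up to a possible explosion time, from which on we give
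the process the value $+\infty$. All that we use from this coupling is that
$m\mapsto I^m_p$ and $x\mapsto J^x_p$ are a.s.\ nondecreasing.

The proofs in \cite{LP} rest on the criteria of Cattiaux et al.\ \cite{Cat}
for $\infty$ to be an entrance boundary. These involve a double series or a
double integral, and the latter is estimated after a change of variable and
a comparison with a specially constructed diffusion. Exponential moments
come from a geometric number of attempts to reach $0$. Length and mass are
reduced to heights by time changes and further comparisons.

Several later papers bear on parts of this argument. Bansaye, M\'el\'eard
and Richard \cite{BMR} reduce the double series to $\sum1/d_n$ under
conditions on the rates. Le and Pardoux \cite{LP2} study the continuous
model with jumps. Closest to our upper bounds is the argument of Leman and
Pardo \cite{LeP}, who follow Le's thesis \cite{Le}. They apply It\^o's
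formula to a primitive of the reciprocal of the drift, which bounds the mean
time of descent to a high level, and then reach $0$ by comparison and
repeated attempts. Lyapunov functions also give sufficient conditions for
coming down from infinity, or for staying infinite, in \cite{LYZ,MYZ,Reb}.

The Lyapunov method is of course classical \cite{Kh}, and the primitive just
mentioned is borrowed from the works above. The simplification here lies in
the choice of test functions. They give both halves of the integral test,
for height and mass together, with no smoothness assumption on $f$. Those
used for the upper bounds work all the way down to $0$. As a result we need
no boundary classification, auxiliary process, time change or restarting
argument.

Section~\ref{sec2} begins with two lemmas common to both models, and then
proves Theorem~\ref{thD}, which contains Theorems 3 and 4 of \cite{LP}.
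Section~\ref{sec3} proves Theorem~\ref{thC}, which contains Theorems 6, 7
and 8 of \cite{LP}. Two examples follow in Section~\ref{sec4}.

\begin{remark}
As in \cite{LP}, the deterministic case is a useful guide. Let $h$ be
positive and increasing, and $\Phi(x)=\int_0^xdz/h(z)$. Along a solution of
$\dot x=-x^ph(x)$, the integral $\int x^p\,dt$ equals the decrease of
$\Phi$. Since $\Phi$ is concave, noise can only speed up its mean decrease,
so a variant of $\Phi$ should give an upper bound. For the lower bound we
use a variant of $e^{-\Phi}$. There the noise acts against us, but it costs
only a constant factor as soon as $h(x)\ge1+x$.
\end{remark}

\section{The discrete case}\label{sec2}

\subsection{Preliminaries}

Fix $p\in\{0,1\}$ and assume (A$_p$). Define
\[
h(x)=\beta(1+x)-g(x),\qquad\text{where }\beta=1+\theta+|g(0)| .
\]
This function is continuous and increasing. Since $g(x)\le g(0)+\theta x$,
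we have
\begin{equation}\label{h}
h(x)\ge1+x,\qquad -f(x)\le x^ph(x),\qquad |g(x)|\le\beta h(x).
\end{equation}
Our first lemma is a variant of \cite[Lemma 2.3]{LP}, and its proof uses the
same idea.

\begin{lemma}\label{leh}
Suppose that $f$ has no zero in $[a_0,\infty)$, where $a_0>0$. Then
\[
\int_{a_0}^\infty\frac{x^p}{|f(x)|}\,dx,\qquad
\int_0^\infty\frac{dx}{h(x)},\qquad \sum_{n\ge1}\frac1{h(n)}
\]
are all finite or all infinite. If they are finite, then as $x\to\infty$,
\begin{equation}\label{lim}
\frac{x}{h(x)}\to0,\qquad \frac{f(x)}{x^ph(x)}\to-1 .
\end{equation}
\end{lemma}

\begin{proof}
The last two quantities are finite together because $h$ is monotone. If the
first is finite then so is the second, because $|g|\le\beta h$. If the second
is finite, then $x/h(x)\le2\int_{x/2}^xdz/h(z)\to0$. Hence
$g(x)/h(x)=\beta(1+x)/h(x)-1\to-1$, and the first is finite too.
\end{proof}

In the next lemma $Y$ is either of our two processes, started from $y>0$.
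We write $T$ for its extinction time and $A_t=\int_0^tY_s^p\,ds$. A
\emph{test function} is any function on $\Z_+$ in the discrete case, and any
$C^2$ function on $(0,\infty)$ in the continuous case. The respective
generators are
\begin{align*}
\G u(n)&=b_n\big(u(n+1)-u(n)\big)+d_n\big(u(n-1)-u(n)\big),\\
\G u(x)&=2xu''(x)+f(x)u'(x).
\end{align*}
The lemma is the standard exponential supermartingale estimate, a form of
which also appears in \cite{Cat,LP}.

\begin{lemma}\label{leM}
\begin{itemize}
\item[\rm1)] Let $c>0$, and let $u>0$ be a test function such that
$\G u(z)\le cz^pu(z)$ at every state $z\ge1$. Then
$\E\big(e^{-cA_T}\big)\le u(y)/u(1)$ for all $y\ge1$.
\item[\rm2)] Suppose that the drift of $Y$ is bounded from above. Let $B>0$,
and let $V$ be a test function such that $0\le V\le B$, and
$\G V(z)\le-z^p$ at every state $z>0$. Then
$\E\big(e^{A_T/(2B)}\big)\le2$ for all $y>0$.
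\end{itemize}
\end{lemma}

\begin{proof}
For $n>\max(y,1/y)$ let $\sigma_n=n\wedge\inf\{t:Y_t\notin(1/n,n)\}$. For a
test function $u$, a real number $a$ and a stopping time
$\sigma\le\sigma_n$, It\^o's formula gives
\begin{equation}\label{ito}
\E\big(e^{aA_\sigma}u(Y_\sigma)\big)
=u(y)+\E\int_0^\sigma e^{aA_s}\big(\G u(Y_s)+aY_s^pu(Y_s)\big)\,ds .
\end{equation}

1) Let $\tau$ be the hitting time of $1$, so that $Y\ge1$ up to time $\tau$.
With $a=-c$ and $\sigma=\tau\wedge\sigma_n$, the integrand in \eqref{ito} is
nonpositive. On $\{\tau<\infty\}$ we have $\sigma=\tau$ for large $n$, so by
Fatou's lemma
\[
u(1)\,\E\big(e^{-cA_\tau};\,\tau<\infty\big)\le u(y).
\]
This suffices, because $A_T\ge A_\tau$ on $\{\tau<\infty\}$, while on
$\{\tau=\infty\}$ the process stays above $1$ forever and $A_T=\infty$.

2) Let $C\ge0$ be an upper bound for the drift and $\rho_n$ the hitting time
of $n$. Then $n\,\mathbb P(\rho_n\le t)\le\E(Y_{t\wedge\rho_n})\le y+Ct$.
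Hence $Y$ does not explode, and $\sigma_n\uparrow T$. Take $u=B+V$,
$a=1/(2B)$ and $\sigma=\sigma_n$. Since $B\le u\le2B$, the integrand in
\eqref{ito} is nonpositive, and $B\,\E(e^{aA_{\sigma_n}})\le2B$. Now let
$n\to\infty$.
\end{proof}

\subsection{Height and length of the discrete forest}

\begin{theorem}\label{thD}
Let $p\in\{0,1\}$. Assume {\rm(A$_p$)}, and that $f$ has no zero in
$[a_0,\infty)$ for some $a_0>0$.
\begin{itemize}
\item[\rm1)] If $\int_{a_0}^\infty x^p|f(x)|^{-1}dx=\infty$, then
$\sup_mI^m_p=\infty$ a.s.
\item[\rm2)] If $\int_{a_0}^\infty x^p|f(x)|^{-1}dx<\infty$, then
$\sup_mI^m_p<\infty$ a.s., and for some $c>0$,
\[
\sup_m\E\big(e^{cI^m_p}\big)=\E\big(e^{c\sup_mI^m_p}\big)\le2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
1) The functions $k(x)=x^ph(x)$ and $k(x)+f(x)=\beta x^p(1+x)$ are both
nondecreasing, so $(f(j)-f(j-1))^-\le k(j)-k(j-1)$. Summing over $j$ gives
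$F^-(n)\le k(n)$. As $n\le h(n)$, it follows that $d_n\le(\mu+1)n^ph(n)$. Let
\[
u(n)=\prod_{j=1}^n\Big(1+\frac1{h(j)}\Big)^{-1},\qquad u(0)=1 .
\]
By Lemma~\ref{leh}, $u(n)$ decreases to $0$. For $n\ge1$,
\[
\G u(n)\le d_n\big(u(n-1)-u(n)\big)=\frac{d_n}{h(n)}\,u(n)\le(\mu+1)n^pu(n).
\]
Lemma~\ref{leM} yields $\E\big(e^{-(\mu+1)I^m_p}\big)\le u(m)/u(1)\to0$.
Therefore $\E\big(e^{-(\mu+1)\sup_mI^m_p}\big)=0$, which is the claim.

2) By \eqref{lim} there is an integer $N\ge1$ such that
\[
b_n-d_n=(\lambda-\mu)n+f(n)\le-\tfrac12n^ph(n)\qquad\text{for }n\ge N .
\]
In particular the drift is bounded from above. Define positive numbers $w_n$ by
\[
w_n=\frac2{h(n)}\quad(n\ge N),\qquad
w_n=\frac{n^p+b_nw_{n+1}}{d_n}\quad(n=N-1,\dots,1),
\]
and let $V(n)=w_1+\dots+w_n$, with $V(0)=0$. By Lemma~\ref{leh}, $V$ is
bounded. We have
\[
\G V(n)=b_nw_{n+1}-d_nw_n .
\]
For $n<N$ this equals $-n^p$. For $n\ge N$ it is at most
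$(b_n-d_n)w_n\le-n^p$, because $w_{n+1}\le w_n$. Lemma~\ref{leM} gives
$\E(e^{cI^m_p})\le2$ for all $m$, with $c=1/(2\sup V)$. We conclude by
monotone convergence as $m\to\infty$.
\end{proof}

\section{The continuous case}\label{sec3}

\subsection{Preliminaries}

The function $1/h$ need not be differentiable, so we replace it by a moving
average. Set $h(z)=h(0)$ for $z<0$, and
\[
v(x)=\int_x^{x+1}\frac{dz}{h(z)},\qquad x\in\R .
\]
Then $v$ is $C^1$, with $v'(x)=1/h(x+1)-1/h(x)$. Since $h$ is nondecreasing
and $h\ge1$,
\begin{equation}\label{v}
\frac1{h(x+1)}\le v(x)\le\frac1{h(x)}\le1,\qquad
-\frac1{h(x)}\le v'(x)\le0 .
\end{equation}

\subsection{Height and total mass of the continuous forest}

\begin{theorem}\label{thC}
Let $p\in\{0,1\}$. Assume {\rm(A$_p$)}, and that $f$ has no zero in
$[a_0,\infty)$ for some $a_0>0$.
\begin{itemize}
\item[\rm1)] If $\int_{a_0}^\infty x^p|f(x)|^{-1}dx=\infty$, then
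$J^x_p\to\infty$ a.s.\ as $x\to\infty$.
\item[\rm2)] If $\int_{a_0}^\infty x^p|f(x)|^{-1}dx<\infty$, then
$\sup_xJ^x_p<\infty$ a.s., and for some $c>0$,
\[
\sup_x\E\big(e^{cJ^x_p}\big)=\E\big(e^{c\sup_xJ^x_p}\big)\le2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
1) Let $u(x)=\exp\big(-\int_1^xv(z)\,dz\big)$. By \eqref{h} and \eqref{v},
for $x\ge1$,
\[
\frac{\G u(x)}{u(x)}=-f(x)v(x)+2x\big(v(x)^2-v'(x)\big)
\le x^p+\frac{4x}{h(x)}\le5x^p .
\]
Lemma~\ref{leM} and \eqref{v} then give
\begin{equation}\label{lap}
\E\big(e^{-5J^x_p}\big)\le u(x)
\le\exp\Big(-\int_2^{x+1}\frac{dz}{h(z)}\Big),\qquad x\ge1 .
\end{equation}
The right-hand side tends to $0$ by Lemma~\ref{leh}. As $J^x_p$ is
nondecreasing in $x$, its limit is a.s.\ infinite.

2) By \eqref{lim} there is $R>0$ such that $f(x)\le-\frac12x^ph(x)$ for
$x\ge R$. In particular $M=\sup f$ lies in $[0,\infty)$. Since moreover
$f\le\frac12$ near $0$, we can choose $\gamma>0$ such that
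$f(x)\le\frac12+2\gamma x$ for all $x\ge0$. The function
$\varphi(x)=x^{-1/2}e^{-\gamma x}$ is decreasing and integrable on
$(0,\infty)$, and
\begin{equation}\label{phi}
2x\varphi'(x)+f(x)\varphi(x)=\big(f(x)-1-2\gamma x\big)\varphi(x)
\le-\tfrac12\varphi(x).
\end{equation}
Let
\[
V(x)=2\int_0^x\big(v(z-1)+K\varphi(z)\big)\,dz,\qquad
K=\frac{2M+R^p}{\varphi(R)} .
\]
This function is nonnegative and $C^2$ on $(0,\infty)$. It is bounded, by
\eqref{v} and Lemma~\ref{leh}. From $v'\le0$ and \eqref{phi} we get
\[
\G V(x)\le2f(x)v(x-1)-K\varphi(x).
\]
For $x\ge R$ the right-hand side is at most $-x^ph(x)v(x-1)\le-x^p$, by
\eqref{v}. For $0<x\le R$ it is at most $2M-K\varphi(R)=-R^p\le-x^p$.
Lemma~\ref{leM} gives $\E(e^{cJ^x_p})\le2$ for all $x>0$, with
$c=1/(2\sup V)$. We conclude by monotone convergence as $x\to\infty$.
\end{proof}

\section{Some examples}\label{sec4}

\begin{example}
The logistic function $f(x)=ax-bx^2$, with $a\in\R$ and $b>0$, satisfies
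both (A$_0$) and (A$_1$). We recover the conclusion of \cite{LP} that the
heights stay bounded while the length and the total mass do not. The proof
also gives a rate. For $p=1$ we may take $\theta=0$, and then
$h(z)\le\kappa(1+z)$ with $\kappa=1+2|a|+b$. By \eqref{lap},
\[
\mathbb P(S^x\le t)\le e^{5t}\Big(\frac3{x+2}\Big)^{1/\kappa},
\qquad x\ge1,\ t\ge0 .
\]
\end{example}

\begin{example}
Extend the Cantor function $\chi$ to $\R_+$ by $\chi(x+1)=\chi(x)+1$, and
let $f(x)=-x\chi(x)^\alpha$ with $\alpha>0$. There is no half-line on which
$f$ is locally Lipschitz. Still (A$_0$) and (A$_1$) hold with $\theta=0$,
and $|f(x)|\sim x^{1+\alpha}$ at infinity. Hence $\sup_mH^m$ and
$\sup_xT^x$ have a finite exponential moment for every $\alpha>0$. The same
is true of $\sup_mL^m$ and $\sup_xS^x$ if $\alpha>1$, and both are a.s.\
infinite if $\alpha\le1$.
\end{example}

\end{document}
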